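# Nonconformally Einstein instantons in Conformal Gravity for generic holographic sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet problem of four-dimensional Euclidean Conformal Gravity with weakened AdS boundary conditions, assuming no symmetry and no smallness of the gravitational sources. Starting from any compact oriented four-manifold with boundary, we allow connected sums with copies of $\mathbb{CP}^2$. First, we show that the sources of self-dual instantons are dense among all smooth pairs of a boundary metric and a partially massless source. These instantons saturate the BPS bound and are not conformally Einstein on any open set, for any cosmological constant. Then, we prove that an open dense set of sources is filled exactly by stable, finite-action instantons that are nowhere conformally Einstein and nowhere (anti)self-dual. The solutions persist under the backreaction of a self-interacting conformal scalar and a Maxwell field with small sources. The main tool is a Runge approximation theorem for self-dual metrics.

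## I. Introduction

In holography, a classical saddle point is a regular bulk geometry with prescribed sources at the conformal boundary. Conformal Gravity has two gravitational sources: the boundary metric and the next coefficient of the Fefferman-Graham expansion, which couples to the partially massless response. Its action is finite, and its variational principle is well posed when both are fixed [1]. This raises a basic question: which sources admit a regular saddle point?

Self-dual instantons are distinguished saddles, since they saturate a BPS bound [2]. Explicit ones with weakened AdS asymptotics were found in Ref. [3]. Corral, Diez and Papantonopoulos [4] obtained a self-dual extension of Kerr-NUT-AdS and used the Dunajski-Tod theorem [5] to show that it is not conformally Ricci-flat. They also constructed Taub-NUT and Eguchi-Hanson solutions with conformal matter. The holography of the NUT and bolt branches was recently developed in Ref. [6]. All these families have finitely many parameters and at least two Killing vectors. Moreover, the Dunajski-Tod tensor computed in Ref. [4] is pure trace, which means that the vacuum metrics tested there are locally conformal to Einstein metrics. Bach-flat metrics that are not conformally Einstein are known from special constructions [7–9].

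General existence results are perturbative. Graham and Lee [10] filled the conformal classes near the round $S^3$ by Einstein metrics. Biquard [11] determined which sources near the round one are filled by self-dual metrics near the flat ball, and found that they obey infinitely many constraints. For the Bach equations themselves, boundary conditions have been studied with a view to rigidity [12]. We know of no earlier existence theorem for generic sources.

In this work, we prove such a theorem by letting the bulk topology vary. We glue in a dilute gas of small $\mathbb{CP}^2$ instantons, whose averaged effect cancels the anti-self-dual Weyl tensor of a given metric. The result is stated as Theorem 1 below.

The idea that $\mathbb{CP}^2$ summands can cancel $W^-$ is due to Taubes [13], who proved that every closed oriented four-manifold admits a self-dual metric after adding enough of them. We need a version with control near a prescribed hypersurface, and we prove it from scratch. It is the gravitational analog of Donaldson's approximation theorem for Yang-Mills instantons [14]. The gluing of one bubble follows Refs. [15,16], and the scaling of the gas is of the kind used in homogenization theory [17].

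The paper is organized as follows. Section II fixes notation and states the result. Section III treats a single bubble, and Sec. IV treats the gas. In Sec. V, we obtain self-dual instantons that are nowhere conformally Einstein. Section VI solves the Dirichlet problem around them, and Sec. VII adds matter. We conclude in Sec. VIII.

## II. Conformal gravity

The action is

$$
I_{\rm CG}=\alpha\int d^4x\sqrt g\;W_{\mu\nu\lambda\rho}W^{\mu\nu\lambda\rho},\qquad \alpha\neq0, \tag{1}
$$

and the field equations state that the Bach tensor $B_{\mu\nu}$ vanishes. Let $M$ be a compact, connected, oriented four-manifold with nonempty boundary $\Sigma$, which may be disconnected. Set $M_n=M\#n\,\mathbb{CP}^2$.

By an *instanton* we mean a Bach-flat metric $g$ on $M_n$ that is smooth up to the boundary. Let $x$ be a defining function of $\Sigma$ that equals the distance to $\Sigma$ near it. Then

$$
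g_+=\frac{\ell^2}{x^2}\,g=\frac{\ell^2}{x^2}\left(dx^2+h+x\,h^{(1)}+\dots\right) \tag{2}
$$

is complete and obeys the weakened AdS conditions of Ref. [1]. Its action is finite by Weyl invariance.

The *source* of $g$ is the pair $(h,K)$, where $K$ is the trace-free part of $\frac12h^{(1)}$. It transforms as $(e^{2\sigma}h,e^{\sigma}K)$ under $g\to e^{2\sigma}g$, while the trace of $h^{(1)}$ is pure gauge. We write $\mathscr S$ for the space of all smooth sources on $\Sigma$, with the $C^\infty$ topology.

We call $g$ *self-dual* if $W^-=0$. In the identity

$$
\int|W|^2=2\int|W^-|^2+\int\left(|W^+|^2-|W^-|^2\right), \tag{3}
$$

the last term is the Pontryagin integral, which depends only on the manifold and the source. Thus, self-dual metrics are absolute minima of $I_{\rm CG}/\alpha$ for their topology and source.

An instanton is *stable* if the second variation of (3), at fixed source, is nonnegative and vanishes only on gauge modes. A metric is *nowhere conformally Einstein* if no Weyl rescaling makes it Einstein on any open set.

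**Theorem 1.** *Fix $M$ and an integer $n_0$.*

*(a) The sources of self-dual, nowhere conformally Einstein instantons on the manifolds $M_n$, $n\ge n_0$, are dense in $\mathscr S$.*

*(b) There is an open dense set $\mathscr U\subset\mathscr S$ such that each source in $\mathscr U$ is the source of a stable instanton on some $M_n$, $n\geq n_0$. This instanton is nowhere conformally Einstein, and both $W^+$ and $W^-$ are nonzero on an open dense set.*

*(c) Couple the theory to a conformal scalar with potential $\nu\phi^4$, $\nu\in\mathbb R$, and to a Maxwell field. For each source in $\mathscr U$ and all sufficiently small smooth boundary values of the scalar and the gauge potential, the coupled equations have a smooth solution on the same manifold. Its metric is nowhere conformally Einstein.*

### Linearized self-duality

Given a reference metric $g$ and a metric $G=g\,e^k$, with $k$ symmetric, the map $e^{-k/2}$ takes $g$-orthonormal frames to $G$-orthonormal frames. Let $\mathcal W(G)$ be the traceless symmetric $3\times3$ matrix of $W^-(G)$ in these frames. By Weyl invariance we may take $k$ trace-free. Then

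$$
\begin{gathered}
\mathcal W(ge^k)=\mathcal W(g)+Dk+Q(k),\\
Q(k)=a_1(k)\nabla^2k+a_2(k)\nabla k\nabla k+a_3(k),
\end{gathered}\tag{4}
$$

where $D$ is linear, $a_1(0)=0$ and $a_3=O(|k|^2)$. Let $\mathcal LV$ be the trace-free part of the Lie derivative of $g$ along $V$. Below, $H^s$ and $W^{s,p}$ are Sobolev spaces. We use three standard facts.

**(F1)** The symbols of $\mathcal L$ and $D$ form a short exact sequence [18,19]. Hence $DD^*$ is elliptic and $(D,\operatorname{div})$ has injective symbol. Where $g$ is self-dual, $D$ is conformally covariant and $D\mathcal L=0$. On $\mathbb{CP}^2$ with the Fubini-Study metric, $D$ is onto [15,16].

**(F2)** A smooth Bach-flat metric, or a self-dual metric of class $W^{2,8}$, is real-analytic in harmonic coordinates of a local Weyl frame with constant scalar curvature. Indeed, the equations are analytic and elliptic in that gauge, and overdetermined in the self-dual case (see Refs. [20,21]).

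**(F3)** The operator $\mathcal L$ is of finite type: $\nabla^3V$ is a linear combination of $\nabla^2\mathcal LV$ and lower-order terms. So the equation $\mathcal LV=z$ determines $V$ along any curve through a linear ODE. For analytic $g$ and $z$, local solutions continue along every path.

## III. A single $\mathbb{CP}^2$ bubble

We first replace a ball by a small bubble, and express the effect as a source for $W^-$ on a surrounding annulus. Let $\mathbb B$ be the unit ball in $\mathbb R^4$, with Euclidean metric $\delta$, and let $\mathcal A=\{\frac14\le|x|\le\frac12\}$. For a unit anti-self-dual form $\omega$, write $(\omega\otimes\omega)_0$ for the traceless part of $\omega\otimes\omega$.

**Lemma 1.** *There are universal constants $\tau_0>0$ and $c\ne0$, and for each $\omega$ a bounded function $\varphi_\omega$ supported in $\mathcal A$ with $\int\varphi_\omega=c\,(\omega\otimes\omega)_0$, such that the following holds. To each $0<\epsilon\le\tau_0$ and each metric $G$ on $\mathbb B$ with*

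$$
G(0)=\delta,\qquad \tau:=\|G-\delta\|_{W^{2,8}}\le\tau_0,
$$

*one can assign $\Phi\in L^8$, supported in $\mathcal A$, so that:*

1. *$\|\Phi-\epsilon^2\varphi_\omega\|_{L^8}\lesssim\epsilon^2(\tau+\epsilon^2)$.*
2. *If $\mathcal W(G)+\Phi=0$ on $\mathbb B$, then $\mathbb B\#\mathbb{CP}^2$ carries a self-dual $W^{2,8}$ metric equal to $G$ for $|x|\ge\frac12$.*
3. *$\Phi$ is weakly sequentially continuous in $(G,\epsilon)$.*

*Proof.* **The bubble.** Use $\omega$ to identify $\mathbb R^4$ with $\mathbb C^2$. The Burns metric $b$, with Kähler potential $|x|^2+\epsilon^2\log|x|^2$, is a scalar-flat Kähler metric on the blow-up of the origin. In our orientation it is self-dual, and the blow-up is $\mathbb R^4\#\mathbb{CP}^2$. It is conformal to the Fubini-Study metric with a point $q$ removed [22]. For $x\ne0$ we have $b=\delta+\epsilon^2H$, with $H$ homogeneous of degree $-2$.

Put $r=(\epsilon^2+|x|^2)^{1/2}$ and

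$$
\|k\|=\sum_{j=0}^2\|r^{1+j}\nabla^jk\|_{L^8},\qquad \|f\|'=\|r^3f\|_{L^8}.
$$

The Sobolev inequality on dyadic annuli gives $r^{3/2}|k|+r^{5/2}|\nabla k|\lesssim\|k\|$.

The operator $D$ of $b$ has a right inverse that is bounded in these norms, uniformly in $\epsilon$. By scaling, it suffices to check this for $\epsilon=1$. Then $\|f\|'$ is equivalent to the $L^8$ norm of $f$ on $\mathbb{CP}^2$, so (F1) gives $f=Dk$ with $k\in W^{2,8}(\mathbb{CP}^2)$. Subtract a smooth $\mathcal LV$ that has the same 1-jet as $k$ at $q$. If $\rho\sim1/r$ is the distance to $q$, Hardy's inequality now bounds $\rho^{-2}k$ and $\rho^{-1}\nabla k$ in $L^8(\mathbb{CP}^2)$. This is the estimate $\|k\|\lesssim\|f\|'$. All the choices can be made linear in $f$.

**Matching.** Choose radial cutoffs as follows:

- $\chi_1=1$ for $2\epsilon\le|x|\le\frac34$, and $\chi_1=0$ for $|x|\le\epsilon$ and $|x|\ge\frac78$.
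- $\chi_2=1$ for $|x|\le\frac12$, and $\chi_2=0$ for $|x|\ge\frac34$.
- $\chi_3=1$ for $|x|\le\frac14$, and $\chi_3=0$ for $|x|\ge\frac12$.

Define

$$
G_0=b+\chi_1(G-\delta),\qquad e=\chi_2\left[\mathcal W(G_0)-\chi_1\mathcal W(G)\right].
$$

Since $\mathcal W(b)=0$, the error $e$ consists of cross terms between $\epsilon^2H$ and $G-\delta$, together with cutoff terms at $r\sim\epsilon$. We have $|G-\delta|\lesssim\tau r$ and $|\partial G|\lesssim\tau$. Therefore

$$
|e|\lesssim\epsilon^2\left(r^{-2}|\partial^2G|+\tau r^{-3}\right),\qquad \|e\|'\lesssim\tau\epsilon^2 .
$$

Passing between $b$-frames and $\delta$-frames contributes terms of the same size.

By Eq. (4), the remainder $\mathcal N(k)=\mathcal W(G_0+k)-\mathcal W(G_0)-Dk$ satisfies

$$
\|\mathcal N(k)-\mathcal N(k')\|'\lesssim\left[\tau+\epsilon^{-3/2}(\|k\|+\|k'\|)\right]\|k-k'\| .
$$

The contraction principle therefore solves $Dk=-e-\mathcal N(k)$ with $\|k\|\lesssim\tau\epsilon^2$. In particular, $|k|\lesssim\tau\epsilon^{1/2}$, and

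$$
\mathcal W(G_0+k)=\chi_1\mathcal W(G)\qquad\text{for }|x|\le\tfrac12 . \tag{5}
$$

**The effective source.** Let $H'$ be the Hermitian form with potential $\chi_3\log|x|^2$. Set

$$
G^\sharp=\begin{cases}G_0+k,&|x|\le\frac14,\\ G+\epsilon^2H'+\chi_3k,&|x|\ge\frac14 .\end{cases}
$$

On $\mathcal A$, define $\Phi=\mathcal W(G^\sharp)-\mathcal W(G)$ and $\varphi_\omega=D_\delta H'$, and extend both by zero. Expanding around $\delta$ gives item 1.

Suppose that $\mathcal W(G)+\Phi=0$. Then $G$ is self-dual off $\mathcal A$, and $G^\sharp$ is self-dual on $\mathcal A$. By Eq. (5), $G^\sharp$ is also self-dual for $|x|\le\frac14$. This proves item 2.

For item 3, take a weakly convergent sequence of data, and identify the bubbles by scaling. The corresponding $k$ are bounded, so subsequences converge weakly and in $C^1_{\rm loc}$. Since $\mathcal W$ is affine in second derivatives, any limit solves the limiting fixed-point equation, whose solution is unique. Hence $k$ and $\Phi$ converge weakly.

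It remains to compute $\int\varphi_\omega$. The metric $\delta+tH'$ is Kähler on $\mathcal A$, so its $W^-$ is $\frac s4(\omega\otimes\omega)_0$, where $s$ is its scalar curvature and $\omega$ its normalized Kähler form. To first order in $t$, $s$ is a nonzero multiple of $\Delta^2(\chi_3\log|x|^2)$. The integral of this over $\mathcal A$ is, up to sign, the flux of the gradient of $\Delta\log|x|^2=4/|x|^2$ through $|x|=\frac14$. That flux is nonzero, so $c\neq0$. ∎

## IV. Self-dual instantons from a gas of bubbles

We place bubbles of size $d^2$ at spacing $d$. With this scaling, their averaged source stays finite as $d\to0$.

**Theorem 2.** *Let $(X,g)$ be a closed, connected, oriented Riemannian four-manifold. Let $\mathcal O$ be a nonempty open set containing the support of $W^-(g)$. Then there are smooth self-dual metrics $g_j$ on $X\#n_j\mathbb{CP}^2$, with all sums made inside $\mathcal O$, that converge to $g$ in $C^\infty$ on compact subsets of $X\setminus\overline{\mathcal O}$. The number of summands in any prescribed small ball of $\mathcal O$ can be made to tend to infinity.*

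*Proof.* **The linear problem.** Choose an open set $\mathcal O_0$ that contains the support of $W^-(g)$ and the prescribed ball, with $\overline{\mathcal O}_0\subset\mathcal O$. Let $\zeta\ge0$ be smooth and positive exactly on $\mathcal O_0$.

The space $\ker D^*$ is finite-dimensional. Off the support of $W^-(g)$, its elements are analytic in the gauge of (F2). Every component of that region meets $\mathcal O_0$. Hence an element of $\ker D^*$ that vanishes on $\mathcal O_0$ is zero.

It follows that $\mathcal V=\zeta\ker D^*$ is a complement to the range of $D$. Let $\mathsf P$ be the projection onto $\mathcal V$ along that range, and set $\mathsf R=D^*(DD^*)^{-1}(1-\mathsf P)$. Then

$$
D\mathsf Rf+\mathsf Pf=f. \tag{6}
$$

The map $\mathsf R$ is bounded from $L^8$ to $W^{2,8}$ and from $W^{-1,8}$ to $W^{1,8}$, and $\mathsf P$ is bounded on $W^{-1,8}$.

For $v\in\mathcal V$ with $|v|\le1$, put $T_v=v-\mathcal W(g)$. This field is supported in $\overline{\mathcal O}_0$. It is the average source that the gas will produce.

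**The gas.** Let $\omega_1,\dots,\omega_6$ be unit anti-self-dual forms along the six axes of a regular icosahedron. The matrices $(\omega_j\otimes\omega_j)_0$ sum to zero and span the traceless symmetric matrices. So every $T$ in a fixed bounded set can be written as

$$
T=c\sum_{j=1}^6\lambda_j(T)\,(\omega_j\otimes\omega_j)_0, \tag{7}
$$

where the $\lambda_j$ are affine, bounded, and at least $1$.

Take a maximal $d$-separated set $\{x_i\}$ in $X$, with Voronoi cells $Y_i$. Each $Y_i$ lies between the balls of radii $d/2$ and $d$ about $x_i$. Keep the cells that meet $\overline{\mathcal O}_0$. For small $d$ they lie in $\mathcal O$. In each of them, choose six disjoint balls of radius $d/10$, with centers $x_{ij}$. Fix an oriented frame at $x_i$ and transport it radially over the cell.

The unknowns are a trace-free $k$ and $v\in\mathcal V$, in the convex set

$$
\mathcal K=\left\{\|k\|_{W^{2,8}}\le\Lambda,\quad \|k\|_{W^{1,8}}+|v|\le\sqrt d\right\}.
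$$

The constant $\Lambda$ will be fixed below. Put $d'=d/20$, and pull back $d'^{-2}ge^k$ to $\mathbb B$ by

$$
x\mapsto\exp_{x_{ij}}\!\left(d'\,e^{-k(x_{ij})/2}\,x\right). \tag{8}
$$

The resulting metric has $G(0)=\delta$ and $\tau\le C_\Lambda d$. Apply Lemma 1 with $\omega=\omega_j$ and

$$
\epsilon_{ij}^2=\lambda_j\big(T_v(x_i)\big)\,\frac{\operatorname{vol}Y_i}{d'^{\,2}}\sim d^2 .
$$

Transport each $d'^{-2}\Phi$ back to $X$, and call the sum $\Phi_d(k,v)$.

By item 1, $\Phi_d$ is the sum of a leading term and an error of $L^8$ norm at most $C_\Lambda d$. The leading term is bounded pointwise, independently of $d$ and $\Lambda$.

Since $k$ is trace-free, the map (8) has Jacobian $d'^4(1+O(d))$. The frames used on $\mathbb B$ and on $X$ agree at $x_{ij}$, and differ by $O(d)$ on the ball. By Eq. (7), the leading term therefore has average $T_v(x_i)+O(d)$ over $Y_i$, whatever $k$ is.

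Test against $u\in W^{1,8/7}$, and apply the Poincaré inequality on the balls of radius $d$ about the $x_i$. These balls have bounded overlap, so for small $d$

$$
\|\Phi_d-T_v\|_{L^8}\le C_0,\qquad \|\Phi_d-T_v\|_{W^{-1,8}}\le C_\Lambda d, \tag{9}
$$

with $C_0$ independent of $\Lambda$.

**The fixed point.** We solve $\mathcal W(ge^k)+\Phi_d(k,v)=0$. By Eq. (4), this reads

$$
Dk+v=-E(k,v),\qquad E=Q(k)+\Phi_d(k,v)-T_v .
$$

By Eq. (6), it suffices to find a fixed point of $(k,v)\mapsto-(\mathsf RE,\mathsf PE)$.

On $\mathcal K$, the Sobolev inequality gives $|k|\lesssim\sqrt d$ and $|\nabla k|\lesssim\Lambda$. Hence $\|Q(k)\|_{L^8}\lesssim\Lambda\sqrt d$.

For the weaker norm, write

$$
a_1(k)\nabla^2k=\nabla\big(a_1(k)\nabla k\big)+O\big(|\nabla k|^2+|k||\nabla k|\big).
$$

Using $L^4\subset W^{-1,8}$, we obtain $\|Q(k)\|_{W^{-1,8}}\lesssim\|k\|_{W^{1,8}}^2\le d$. Combining these bounds with Eq. (9),

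$$
\|\mathsf RE\|_{W^{2,8}}\le C\big(C_0+\Lambda\sqrt d\big),\qquad \|\mathsf RE\|_{W^{1,8}}+|\mathsf PE|\le C_\Lambda d .
$$

Choose $\Lambda=2CC_0$, and then $d$ small. The map now preserves $\mathcal K$. It is weakly continuous by item 3 and Eq. (4), and $\mathcal K$ is weakly compact and metrizable. The Schauder-Tychonoff theorem gives a fixed point.

**Conclusion.** By item 2, each of the balls can be filled with a bubble. This gives a self-dual $W^{2,8}$ metric on the connected sum, equal to $ge^k$ outside the balls.

On $X\setminus\overline{\mathcal O}$ we have $\mathcal W(ge^k)=0$. We also have $\operatorname{div}k=0$ there, because $k$ lies in the range of $D^*$ and $D\mathcal L=0$ in that region. This system has injective symbol, and $k$ is small in $C^0$ and bounded in $W^{2,8}$. Interior estimates then bound all derivatives of $k$, so $k\to0$ in $C^\infty_{\rm loc}$ as $d\to0$.

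Finally, (F2) makes the metric smooth everywhere after a change of coordinates and Weyl frame. That change can be taken trivial on any given compact subset of $X\setminus\overline{\mathcal O}$, where the metric is already smooth. Every retained cell contains six bubbles, which gives the last assertion. ∎

## V. Obstructions to conformally Einstein spaces

To apply Theorem 2, we prescribe a self-dual metric near $\Sigma$ and on two small balls. The metric near $\Sigma$ comes from a Cauchy problem (compare Ref. [11]).

**Lemma 2.** *Every real-analytic source is induced by a self-dual metric $dx^2+h_x$ on a two-sided collar of $\Sigma$.*

*Proof.* The condition $W^-=0$ equates the electric and magnetic parts of the Weyl tensor, up to a sign fixed by the orientation. The electric part is $-\frac14$ times the trace-free part of $\partial_x^2h_x$, plus terms with at most one $x$-derivative. The magnetic part has at most one $x$-derivative.

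Prescribe the trace of $\partial_x^2h_x$ to be any analytic function. The result is a second-order system in Cauchy-Kovalevskaya form, with no constraints on the data. ∎

Let $\mathcal C_{\nu\lambda\rho}=\nabla^\mu W_{\mu\nu\lambda\rho}$, and consider at each point the linear map

$$
\mathbb R\oplus TX\ni(t,V)\longmapsto t\,\mathcal C_{\nu\lambda\rho}+V^\mu W_{\mu\nu\lambda\rho}. \tag{10}
$$

A Weyl rescaling shifts $\mathcal C$ by a contraction of $W$ with $\nabla\sigma$, so injectivity of (10) is a conformally invariant condition. Einstein metrics have $\mathcal C=0$. Hence (10) is not injective at any point near which the metric is conformally Einstein. This is the obstruction of Ref. [23], and it applies to every value of the cosmological constant.

For an analytic conformal structure on a connected manifold, injectivity at one point implies injectivity on an open dense set.

**Lemma 3.** *There is a self-dual metric on a ball for which (10) is injective at the center. There is another such that no analytic metric $C^\infty$-close to it has a nonzero conformal Killing field near the center.*

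*Proof.* For a polynomial perturbation of $\delta$, the linearized tensors $W^\pm$ and $\nabla W^\pm$ at the origin can be prescribed independently. In particular, $\mathcal C$ ranges over an eight-dimensional space when $W^-$ and $\nabla W^-$ vanish.

Choose a cubic polynomial $k$ whose linearized $W^-$ vanishes identically, with $W^+(0)\ne0$, and with $\mathcal C(0)$ outside the span of the contractions $V^\mu W_{\mu\nu\lambda\rho}(0)$. That span has dimension four. The identity $W_{\mu\nu\lambda\rho}W^{\kappa\nu\lambda\rho}=\frac14|W|^2\delta_\mu^\kappa$ then shows that the linearized map (10) is injective.

The metric $\delta+sk$ is self-dual up to $O(s^2)$. Write it in Gaussian coordinates about a hyperplane through the origin. Solve the system of Lemma 2 with the same Cauchy data and the same trace of $\partial_x^2h_x$. Taylor coefficients are determined recursively, so the exact solution has the same jets up to $O(s^2)$. For small $s\ne0$, it is the first metric.

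For the second, take a ball in a Ricci-flat K3 surface, oriented so that $W^-=0$. By (F3) and simple connectivity, a local conformal Killing field extends to the whole surface. It is then parallel by Bochner's argument, and so it vanishes, because the Euler characteristic is nonzero.

Conformal Killing fields are the parallel sections of a connection built from the metric. For an analytic metric, their germs at a point form the common kernel of the curvature of that connection and all its derivatives. If this kernel is trivial, finitely many derivatives suffice to show it. The property is therefore open. ∎

*Proof of Theorem 1(a).* Analytic sources are dense, so fix one. Let $X$ be the double of $M$. Choose a metric on $X$ that equals the metric of Lemma 2 near $\Sigma$, and equals the metrics of Lemma 3 on two small balls inside $M$.

Apply Theorem 2, with $\mathcal O$ the complement of a slightly smaller closed collar and slightly smaller closed balls. Cutting along $\Sigma$ gives self-dual instantons on $M_n$, with $n\to\infty$, whose sources converge to the given one.

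For large $j$, the map (10) is injective at the center of the first ball. By (F2), these instantons are nowhere conformally Einstein. ∎

The second ball and (F3) show that, for large $j$, the closed manifolds just constructed have no nonzero conformal Killing field on any open set.

## VI. Instantons away from the BPS bound

Fix one of these closed self-dual manifolds. We again call it $(X,g)$, and we choose $g$ with constant scalar curvature, so that it is analytic. Let $N=M_n\subset X$. We show that the Dirichlet problem on $N$ is nondegenerate.

**Lemma 4.** *Let $U\subset X$ be open and connected. Let $k\in H^2_{\rm loc}(U)$ be trace-free with $Dk=0$, and suppose that $k$ vanishes on a nonempty open set $U_0$. Then $k=\mathcal LV$ for some $V\in H^3_{\rm loc}(U)$ that vanishes on $U_0$.*

*Proof.* On a small ball, solve $\operatorname{div}\mathcal LV_1=\operatorname{div}k$. The tensor $z=k-\mathcal LV_1$ satisfies $Dz=0$ and $\operatorname{div}z=0$, so it is analytic.

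If $k$ has the form $\mathcal LV$ on some open part of the ball, then so does $z$. By (F3), the same then holds on the whole ball. Since $U$ is connected, $k$ has this form near every point.

There are no local conformal Killing fields, so the local potentials $V$ are unique. They therefore glue, and they vanish on $U_0$. ∎

Variations that fix the source are described, up to gauge, by trace-free $w\in H^2_0(N)$. The remaining gauge modes are $\mathcal LV$ with $V\in H^3_0(N)$. By ellipticity and the absence of conformal Killing fields, $\|\mathcal LV\|_{H^2}\simeq\|V\|_{H^3}$ for such $V$.

Let $\mathcal H$ be the $H^2$-orthogonal complement of the gauge modes in $H^2_0(N)$.

**Lemma 5.** *For $w\in\mathcal H$, one has $\|w\|_{H^2}\lesssim\|Dw\|_{L^2}$.*

*Proof.* Extend $w$ by zero. On $X$, write $w=z+\mathcal LV_1$ with $\operatorname{div}z=0$. Then $\|V_1\|_{H^1}\lesssim\|w\|_{L^2}$, and (F1) gives

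$$
\|z\|_{H^2}\lesssim\|Dw\|_{L^2}+\|w\|_{L^2}.
$$

Outside $N$ we have $\mathcal LV_1=-z$. By (F3), the $H^3$ norm of $V_1$ on $X\setminus N$ obeys the same bound.

Let $V_2$ be a bounded $H^3$ extension to $X$ of this restriction of $V_1$. Then $V_1-V_2\in H^3_0(N)$, and $w-\mathcal L(V_1-V_2)=z+\mathcal LV_2$. Since $w$ is orthogonal to gauge modes,

$$
\|w\|_{H^2}\le\|z+\mathcal LV_2\|_{H^2}\lesssim\|Dw\|_{L^2}+\|w\|_{L^2}.
$$

By Lemma 4, with $U=X$ and $U_0=X\setminus N$, the operator $D$ is injective on $\mathcal H$. Rellich's compactness theorem then removes the last term. ∎

### The Dirichlet problem

Let $J$ be the fourth-order operator that represents the $H^2$ inner product, and consider

$$
\mathcal T(w,V)=\left(D^*Dw+J\mathcal LV,\ \mathcal L^*Jw\right).
$$

Lemma 5 and the estimate $\|\mathcal LV\|_{H^2}\simeq\|V\|_{H^3}$ are the two hypotheses of Brezzi's theorem [24]. Hence $\mathcal T$ is an isomorphism from $H^2_0\times H^3_0$ to $H^{-2}\times H^{-3}$.

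By (F1), $\mathcal T$ is elliptic in the sense of Douglis and Nirenberg. With the weak estimate just obtained, the usual difference-quotient argument gives regularity up to the boundary. So $\mathcal T$ is also an isomorphism

$$
(H^6\cap H^2_0)\times(H^7\cap H^3_0)\longrightarrow H^2\times H^1, \tag{11}
$$

and likewise at all higher orders.

Let $\mathcal E(k)$ be the Euler-Lagrange expression of $\frac12\int_N|\mathcal W(ge^k)|^2$. By Eq. (3), it vanishes exactly when $ge^k$ is Bach-flat. It is a smooth map from a neighborhood of zero in $H^6$ to $H^2$, with linearization $D^*D$.

For a small smooth trace-free $k_1$, the implicit function theorem and (11) solve

$$
\mathcal E(k_1+w)+J\mathcal LV=0,\qquad \mathcal L^*Jw=0. \tag{12}
$$

The solution depends smoothly on $k_1\in H^6$, and it is smooth up to $\Sigma$ by elliptic bootstrapping.

The multiplier $V$ vanishes. To see this, put $k=k_1+w$. Let $\mathcal L_kV\in H^2_0$ be the variation of $k$ induced by the flow of $V$ and the compensating Weyl rescaling. Invariance of the action gives $\langle\mathcal E(k),\mathcal L_kV\rangle=0$. Moreover,

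$$
\|(\mathcal L_k-\mathcal L)V\|_{H^2}\lesssim\|k\|_{H^6}\|V\|_{H^3}.
$$

Pairing the first equation in (12) with $\mathcal L_kV$ now gives $V=0$ when $k$ is small.

Thus, $ge^k$ is an instanton with the same source as $ge^{k_1}$. Up to a Weyl rescaling, every source near that of $g$ arises from a small $k_1$, which can be chosen continuously in the source.

Since $H^6\subset C^3$, the injectivity of (10) and the condition $W^+\ne0$ persist at the center of the first ball. By (F2), both then hold on an open dense set.

The second variation differs from $\|Dw\|^2_{L^2}$ by at most $C\|k\|_{C^2}\|w\|^2_{H^2}$. By Lemma 5, it remains positive on $\mathcal H$, which is still a complement to the gauge modes. The instanton is therefore stable.

### Breaking self-duality

It remains to arrange $W^-\neq0$. Take a smooth $k_*$ that vanishes near some point of $\Sigma$, and let $k_*+w_*$ solve the linearization of (12). Suppose that $D(k_*+w_*)=0$.

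Extend this tensor by zero across $\Sigma$ near that point. Lemma 4 shows that it equals $\mathcal LV$ inside $N$, and (F3) shows that $V$ is smooth up to $\Sigma$. The variation of the source is then obtained from five functions on $\Sigma$, namely $V|_\Sigma$ and a Weyl factor, by a differential operator of order at most two.

However, $k_*$ can vary all eleven components of $(h,K)$ arbitrarily near another point of $\Sigma$. Write $j_m=\binom{m+3}{3}$ for the dimension of the space of $m$-jets of a function on $\Sigma$. For large $m$ we have $11j_m>5j_{m+2}$. So we can choose $k_*$ with $D(k_*+w_*)\ne0$.

For $k_1=sk_*$, with $s\ne0$ small, the solution of (12) then has $W^-\not\equiv0$. The same holds for all nearby $k_1$. By (F2), $W^-$ is nonzero on an open dense set.

We have found an open set of sources that have all the properties in Theorem 1(b), and whose closure contains the source of $g$. Let $\mathscr U$ be the union of these open sets over the instantons of Sec. V and their Weyl rescalings. By part (a), $\mathscr U$ is dense. This proves Theorem 1(b). ∎

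## VII. Coupling to nonlinear conformal matter

The field equations of Ref. [4], at the Maxwell point of ModMax theory, are

$$
8\alpha B_{\mu\nu}=T^{(\phi)}_{\mu\nu}+T^{(A)}_{\mu\nu},\qquad \Box\phi-\tfrac16R\phi-4\nu\phi^3=0,\qquad \nabla_\mu F^{\mu\nu}=0, \tag{13}
$$

where $F=dA$. The stress tensors are traceless and conserved when the matter equations hold. We prescribe $\phi|_\Sigma=\phi_0$ and the pullback $A_0$ of $A$ to $\Sigma$.

*Proof of Theorem 1(c).* We may assume that the conformal Laplacian of $g$ has no Dirichlet zero mode on $N$. Indeed, its eigenvalues are strictly monotone when $\Sigma$ is moved to a parallel hypersurface, so only countably many displacements are excluded. A small displacement changes the source arbitrarily little. We define $\mathscr U$ using only such $N$, which does not affect density.

For small $k\in H^6$ and small $\phi_0$, the implicit function theorem gives a unique small solution $\phi\in H^6$ of the scalar equation on $ge^k$. The Maxwell field is the unique minimizer of $\int|F|^2$ among exact forms $F=dA$ with boundary value $A_0$. Both fields depend smoothly on $k$ and on their sources. The total stress tensor is therefore a smooth $H^2$-valued function of these data, and it vanishes when $\phi_0=A_0=0$.

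Add the corresponding term to $\mathcal E$ in Eq. (12). The linearization at a vacuum solution is unchanged, so the system remains solvable for small $(\phi_0,A_0)$. Since the stress tensor is traceless and conserved, its pairing with $\mathcal L_kV$ vanishes, and again $V=0$. Bootstrapping the coupled system gives smoothness up to $\Sigma$.

In the gauge of (F2), supplemented by the Lorenz gauge, the system (13) is elliptic and analytic. The map (10) is still injective at one point, and hence on an open dense set. ∎

The scalar does backreact. Where $\phi\ne0$, its stress tensor is a nonzero multiple of the trace-free Ricci tensor of the metric rescaled by $\phi^2$. That tensor cannot vanish on an open set, since the metric is nowhere conformally Einstein. So for $A_0=0$ and $\phi_0\not\equiv0$, the Bach tensor is nonzero on an open dense set.

## VIII. Discussion

We have shown that the Dirichlet problem of Euclidean Conformal Gravity is generically solvable on every closed oriented boundary, once $\mathbb{CP}^2$ summands are allowed in the bulk. Compared with Ref. [4], finite-parameter families are replaced by a dense set of sources for BPS instantons, and by an open dense set for general instantons. The obstruction to being conformally Ricci-flat is strengthened to an obstruction to being locally conformally Einstein.

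Two consequences are worth noting. First, the constraints found by Biquard near the flat ball do not survive, even approximately, when the topology is allowed to change. Second, intersecting the sets $\mathscr U$ over all $n_0$ and applying Baire's theorem shows that a generic source has stable instantons with infinitely many different topologies. Each summand adds $48\pi^2\alpha$ to the Pontryagin term of the action.

The results have clear limits. The metrics are not explicit, and we give no bound on the number of summands needed for a given source. We do not show that every source is filled. The matter sources must be small, by an amount that depends on the instanton and on the couplings. Finally, the argument does not cover ModMax theory away from the Maxwell point, because its Lagrangian is not differentiable where the self-dual or anti-self-dual part of $F$ vanishes.
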